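\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\bbR{\mathbb R}
\newcommand\Op{\operatorname{Op}}
\newcommand\Id{\operatorname{Id}}

\begin{document}
\title{Composition of small kernels on a generalized product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{generalized product, b-fibration, manifold with corners,
  pseudodifferential operator, degree}

\begin{abstract}
A short proof is given of Melrose's theorem that the small
pseudodifferential kernels on a compact connected generalized product form
a filtered algebra with a multiplicative symbol. The geometry needed is
contained in one lemma on the diagonals where two indices coincide. Closure
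under composition then follows from a substitution in an integral and the
Euclidean composition formula, and associativity from the fact that a
certain map has degree one.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to give an elementary and complete proof of the
main theorem of Melrose's paper \cite{GP} (Theorem~4, in \S8 there). That
paper axiomatizes the single, double, triple and higher spaces $M[k]$ of a
pseudodifferential calculus under the name \emph{generalized product}. The
theorem says that the axioms alone make the small kernels on $M[2]$ into a
filtered algebra with the expected symbol sequence. Applied to particular
spaces it gives the b-, semiclassical and adiabatic algebras.

The proof in \cite{GP} draws on the push-forward theorem of \cite{Con}, on
a theorem that all the multidiagonals form a p-clean collection, and on
conormal distributions of product type. It also states three facts without
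detailed argument: the density factor in the composition formula is smooth,
the integrand has simple support, and both triple products are computed by
one integral over $M[4].$ The last needs proof because the axioms do not
say that $M[4]$ is a fibre product, even in the interior.

None of those three tools is used here, nor is any other result of
\cite{GP}. We observe instead that a boundary hypersurface at which the
integrand need not vanish to infinite order must meet a simple diagonal,
and near that diagonal the relevant maps are ordinary projections. This
determines the boundary behaviour of the product. The same observation
shows that the natural map from the interior of $M[4]$ to a fibre product
of two triple spaces is proper. It has degree one, which is enough for
associativity. The outside results needed are Stokes' theorem for densities
and the symbol calculus on $\bbR^n.$

The composition formula, the use of $M[4],$ and part (a) of
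Lemma~\ref{diag} with its connectedness argument are due to Melrose. The
substitution used at the boundary is the model computation behind the
push-forward theorem; see Grieser and Gruber \cite{GG}. Singular kernels
are handled as families of Euclidean operators, as in the groupoid calculus
of Nistor, Weinstein and Xu \cite{NWX}, although no groupoid appears here.
Comparing the two triangulations of a square is the usual route to
associativity for $2$-Segal spaces \cite{DK,GKT}, where the comparison maps
are assumed to be equivalences.

Definitions are recalled in \S\ref{GPs} and the lemma on diagonals is
proved in \S\ref{SD}. The degree is computed in \S\ref{DD}. The product is
constructed, and the theorem stated and proved, in \S\ref{Alg}.

\section{Generalized products}\label{GPs}

We follow the conventions of \cite{GP}. The boundary hypersurfaces of a
manifold with corners, called simply \emph{hypersurfaces}, are connected
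and embedded. Local coordinates consist of boundary defining functions
$x_i$ and interior coordinates $y_l,$ and the b-forms are generated over
the smooth functions by the $dx_i/x_i$ and $dy_l.$ \emph{Flat} means
vanishing to infinite order.

An \emph{interior b-map} pulls each boundary defining function back to a
positive smooth multiple of a monomial in boundary defining functions. It
therefore preserves interiors and pulls b-forms back to b-forms. Such a map
is a \emph{p-embedding} if it is a diffeomorphism onto a closed set defined
locally by the vanishing of some interior coordinates. It is a
\emph{b-fibration} if it is surjective and has the local form
\begin{equation}
(x,y',y'')\longmapsto(x',y'),\qquad x'_j=\prod_{i\in I_j}x_i,
\quad\text{with the $I_j$ disjoint.}
\label{bfib}\end{equation}

For a b-fibration of compact connected manifolds, \eqref{bfib} has two
immediate consequences. First, each hypersurface is mapped openly into a
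hypersurface or openly into the whole base, and so by compactness
\emph{onto} it. Second, the b-differential is surjective. Vector fields
tangent to the boundary therefore lift to such vector fields, whose flows
are complete, so by Ehresmann's argument the map of interiors is a locally
trivial fibration. Its fibres are the interiors of the original fibres, and
are connected if those are.

\begin{definition}
A \emph{compact connected generalized product} is a contravariant functor
from the sets $\{1,\dots,k\},$ $k\ge1,$ and all maps between them, to
compact connected manifolds with corners $M[k]$ and interior b-maps. It is
required that $\dim M[k]=\mu+(k-1)\kappa,$ that injections give
b-fibrations with connected fibres, and that surjections give p-embeddings.
\end{definition}

Fix such a product. Write $\pi_{i_1\dots i_n}:M[k]\longrightarrow M[n]$ for
the map induced by $l\mapsto i_l,$ and $d_j:M[k]\longrightarrow M[k-1]$ for
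the one omitting the index $j.$ These compose just as the corresponding
maps of Cartesian powers do. The pull-back $\pi_{ij}^*a$ is abbreviated to
$a_{ij}.$

The \emph{simple diagonal} $D_{ij}\subset M[k]$ is the image of $M[k-1]$
under the embedding induced by a surjection identifying $i$ and $j.$ Both
$d_i$ and $d_j$ restrict to diffeomorphisms
$D_{ij}\longrightarrow M[k-1],$ and these coincide if $i$ and $j$ are
adjacent. The diagonal in $M[2]$ is denoted $D.$ A hypersurface of $M[2]$
disjoint from $D$ is a \emph{side face}.

\section{Simple diagonals}\label{SD}

\begin{lemma}\label{diag}
Let $k\ge2$ and $i\ne j.$
\begin{enumerate}
\item[(a)] $D_{ij}=\pi_{ij}^{-1}(D).$
\item[(b)] If $t\in D_{ij}$ and $z=(z^1,\dots,z^\kappa)$ are interior
coordinates defining $D$ near $\pi_{ij}(t),$ then $(d_j,z_{ij})$ is a
diffeomorphism from a neighbourhood of $t$ to an open subset of
$M[k-1]\times\bbR^\kappa.$
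\item[(c)] If $G$ is a hypersurface of $M[k]$ and $\pi_{ij}(G)$ is not a
side face, then $G\cap D_{ij}$ is a hypersurface of $D_{ij}$ and
$d_j(G)=d_j(G\cap D_{ij}).$
\end{enumerate}
The same statements hold with $d_i$ in place of $d_j.$
\end{lemma}

\begin{proof}
By functoriality $\pi_{ij}(D_{ij})\subset D.$ So if $u$ are interior
coordinates defining $D_{ij}$ near $t,$ then $z_{ij}=Qu$ for a smooth
$\kappa\times\kappa$ matrix $Q.$ The b-differential of $\pi_{ij}$ is
surjective, so the components of $dz_{ij}$ are independent b-forms at $t$
and $Q(t)$ is invertible. Thus $z_{ij}$ can be used in place of $u.$ In
particular $D_{ij}$ is open, as well as closed, in $\pi_{ij}^{-1}(D).$ The
latter set is connected, since it is compact and maps onto $D$ with
connected fibres. This proves (a).

Since $d_j$ is a diffeomorphism on $D_{ij},$ the differential of
$(d_j,z_{ij})$ at $t$ is invertible. For the same reason the monomials by
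which $d_j$ pulls back the boundary coordinates are just the individual
boundary coordinates at $t.$ The inverse function theorem gives (b).

In (c), $\pi_{ij}(G)$ meets $D,$ so $G$ meets $D_{ij}$ by (a). By (b) an
open piece of $G$ is mapped into the boundary by $d_j,$ so $d_j(G)$ is a
hypersurface. Now $G\cap D_{ij}$ is a non-empty union of hypersurfaces of
$D_{ij},$ and the diffeomorphism $d_j|_{D_{ij}}$ carries it into $d_j(G).$
It is therefore a single hypersurface, with image $d_j(G).$ All of this
applies equally to $d_i.$
\end{proof}

Call a hypersurface $G$ of $M[k]$ \emph{essential} if none of the
$\pi_{i,i+1}(G)$ is a side face. For $k=2$ this means that $G$ meets $D.$

\begin{corollary}\label{ess}
For $k\ge2,$ the assignment $G\mapsto\pi_{1k}(G)$ is an injection from the
essential hypersurfaces of $M[k]$ to those of $M[2].$
\end{corollary}

\begin{proof}
Let $k\ge3.$ Since $d_1=d_2$ on $D_{12},$ Lemma~\ref{diag}(c) shows that
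$d_1(G)=d_2(G)$ is a hypersurface of $M[k-1].$ It is essential because it
equals $d_1(G).$ It determines $G\cap D_{12},$ and hence $G,$ since a
hypersurface of $D_{12}$ lies in only one hypersurface of $M[k].$ As
$\pi_{1k}=\pi_{1,k-1}d_2,$ the result follows by induction.
\end{proof}

\section{Densities and degree}\label{DD}

A density is a form of top degree with values in the orientation bundle.
To pull densities back smoothly under a map which may have critical points,
one needs to identify orientation bundles. In this section the spaces $X,$
$Y,$ $Y'$ are connected manifolds without boundary, with base points which
all maps preserve.

\begin{definition}
Let $\Phi:X\longrightarrow Y$ be smooth and a local diffeomorphism at the
base point. It is \emph{orientable} if the identification of orientations
given there by $d\Phi$ extends to an isomorphism between the orientation
double cover of $X$ and the pull-back of that of $Y.$ The extension is
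unique, and the resulting pull-back of densities is denoted $\Phi^\#.$
\end{definition}

\noindent Locally $\Phi^\#$ is, up to a constant sign, the pull-back of
forms. It has the following properties.
\begin{enumerate}
\item[(i)] A composite of orientable maps is orientable, and
$(\Phi\Theta)^\#=\Theta^\#\Phi^\#$ by uniqueness.
\item[(ii)] Let $\tau:Y'\longrightarrow Y$ be a fibration with connected
fibres, and let $\tau'$ and $\Phi'$ be the projections of $X\times_YY'$ to
$X$ and $Y'.$ Then $\Phi'$ identifies the fibres of $\tau'$ with those of
$\tau.$ So it is orientable if $\Phi$ is, and $\Phi'^\#$ acts on the product
of a density on $Y$ and a fibre density by applying $\Phi^\#$ to the first
factor. In particular $\Phi^\#\tau_*=\tau'_*\Phi'^\#.$
\item[(iii)] Suppose $\Phi$ is orientable and proper, and the base point of
$Y$ has only one preimage. If $\eta$ is a smooth density and $\Phi^\#\eta$
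is integrable, then so is $\eta,$ and
\begin{equation}
\int_X\Phi^\#\eta=\int_Y\eta.
\label{degree}\end{equation}
\end{enumerate}
The last is the usual degree formula. Indeed $\Phi$ is a diffeomorphism
over a small ball around the base point. A compactly supported density
differs from one supported in this ball by the differential of a compactly
supported twisted form \cite[\S7]{BT}, so for it \eqref{degree} follows
from Stokes' theorem. Applying this to $g\eta,$ for all compactly supported
smooth $g$ with $|g|\le1,$ gives $\int|\eta|\le\int|\Phi^\#\eta|,$ and then
\eqref{degree} by dominated convergence.

Let $X[k]$ be the interior of $M[k].$ Choose a point of $X[1]$ and take its
images under the maps $\pi_{1\dots1}$ as base points.

\begin{lemma}\label{one}
For $k\ge3$ and $i\ne j$ the map
\begin{equation*}
\Phi=(d_j,d_i):X[k]\longrightarrow Y=X[k-1]\times_{X[k-2]}X[k-1]
\end{equation*}
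satisfies the hypotheses of {\rm(iii)}. Here $Y$ consists of the pairs
which agree once both $i$ and $j$ have been omitted.
\end{lemma}

\begin{proof}
The manifold $Y$ is connected, since it fibres over $X[k-1]$ with connected
fibres. Choose a third index $l.$ By Lemma~\ref{diag}(b), applied to $M[k]$
and to the second factor of $Y,$ the map $\Phi$ is the identity in the
coordinates $(d_j,z_{lj})$ near any interior point of $D_{lj}.$ So it is a
local diffeomorphism along $D_{lj},$ and by symmetry along $D_{li}.$

A point with the same image as the base point lies in $D_{lj}$ by
Lemma~\ref{diag}(a). Since $d_j$ is injective there, it is the base point.

Suppose $t$ lies on a hypersurface $G$ of $M[k]$ and $d_j(t)$ is interior.
Then $d_j(G)=M[k-1],$ so $\pi_{li}(G)=M[2],$ and $d_i(t)$ is a boundary
point by Lemma~\ref{diag}(c). Thus $X[k]$ is the full preimage of $Y$ in the
compact space $M[k],$ and $\Phi$ is proper.

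Finally consider the double cover of $X[k]$ whose points over $t$ are the
two identifications of the orientations at $t$ and $\Phi(t).$ The
differential of $\Phi$ gives a section over the interiors of $D_{li}$ and
$D_{lj}.$ By Lemma~\ref{diag}(a), $D_{li}$ contains a whole fibre of
$d_j:X[k]\longrightarrow X[k-1].$ So the cover is trivial on that fibre,
and hence on every fibre by local triviality. Each fibre is connected and
meets $D_{lj}$ exactly once, so the section over $D_{lj}$ extends uniquely
along the fibres. The extension is continuous, again by local triviality.
Thus $\Phi$ is orientable.
\end{proof}

\section{The algebra of small kernels}\label{Alg}

Let $\Omega_L$ be the density bundle of the kernel of the b-differential of
$\pi_1:M[2]\longrightarrow M[1].$ Fix a positive smooth section $\lambda$
of it and a positive smooth b-density $\nu$ on $M[1],$ so that $\nu\lambda$
is a positive b-density on $M[2].$ Near $D$ we use the coordinates
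$(p,z)$ of Lemma~\ref{diag}(b), where $p=\pi_1,$ with $z$ scaled so that
$\lambda=|dz|$ at $D.$ Let $E$ be the kernel of the b-differential of
$\pi_2$ restricted to $D\cong M[1],$ which is the structure bundle of
\cite{GP}. It is complementary to $D,$ so $E^*$ is the conormal bundle of
$D.$ Let $V$ be a vector bundle over $M[1].$

\begin{definition}
The space $\Psi^m$ of \emph{small kernels} of order $m$ consists of the
$A=a\lambda,$ where $a$ is a distributional section of
$\hom(\pi_2^*V,\pi_1^*V)$ which is smooth away from $D,$ flat at the side
faces, and near each point of $D$ of the form
\begin{equation}
a(p,z)=(2\pi)^{-\kappa}\int e^{-iz\cdot\xi}\alpha(p,\xi)\,d\xi.
\label{con}\end{equation}
Here $\alpha$ is a symbol of order $m,$ smooth in $p$ up to the boundary.
Symbols may be taken either all classical or all of type $1,0.$ The smooth
kernels form $\Psi^{-\infty}.$
\end{definition}

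We use two standard facts, which hold for both symbol classes and with
smooth parameters. First \cite[\S18.2]{H}, the form \eqref{con} is
preserved, continuously, by multiplication by smooth functions and by
changes of coordinates preserving $\{z=0\}.$ The class of $\alpha$ modulo
order $m-1,$ attached to the covector $-\xi\cdot dz,$ is invariantly
defined. This is the principal symbol $\sigma(A),$ and
$S^m(E^*;\hom V)$ denotes the space of such classes. Second
\cite[Theorem~18.1.8]{H}, let $\Op(\gamma)$ be the operator on
$\bbR^\kappa$ with kernel
$(2\pi)^{-\kappa}\int e^{i(u-w)\cdot\xi}\gamma(u,\xi)\,d\xi.$ If $\alpha$
and $\gamma$ are symbols of orders $m$ and $m',$ uniformly in $u,$ then
\begin{equation}
\Op(\alpha)\Op(\gamma)=\Op(\theta),\qquad
\theta\equiv\alpha\gamma\ \text{ modulo order }m+m'-1,
\label{euc}\end{equation}
and $\theta,$ of order $m+m',$ depends continuously on $(\alpha,\gamma).$

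Continuity on $\Psi^m$ refers to the type $1,0$ symbol seminorms near $D$
and the $\mathcal C^\infty$ seminorms elsewhere. Cutting off $\alpha$ at
large $|\xi|$ shows that each element of $\Psi^m$ is a limit, in
$\Psi^{m+1},$ of elements of $\Psi^{-\infty}.$

To define the product, let $Y_n$ be the space of chains
$(q_1,\dots,q_n)\in X[2]^n$ with $\pi_2q_i=\pi_1q_{i+1}.$ It is a tower of
fibrations over $X[1]$ with the fibres of $\pi_1.$ So $A,B\in\Psi^{-\infty}$
give a density $\nu AB$ on $Y_2,$ with the coefficients composed. The map
$\Phi=(\pi_{12},\pi_{23}):X[3]\longrightarrow Y_2$ is orientable by
Lemma~\ref{one}, and we set
\begin{equation}
\nu\,(A\circ B)=(\pi_{13})_*\Phi^\#(\nu AB)
=(\pi_{13})_*(a_{12}b_{23}\,\omega),\qquad
\omega=\Phi^\#(\nu\lambda\lambda).
\label{prod}\end{equation}
This does not depend on $\nu$ or $\lambda.$

\begin{remark}
Formula \eqref{prod} is the product of \cite{GP}, with the smooth map of
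density bundles called for there made explicit. If the Jacobian of $\Phi$
has no interior zeros, as for the regular products and the stretched
products of \cite{GP}, then $\Phi^\#$ is the ordinary pull-back of
densities. We make no such assumption. This is why the Jacobian is given a
coherent sign: its absolute value is not evidently smooth.
\end{remark}

Represent $\nu$ and $\lambda$ locally by b-forms. On the interior of a
coordinate box in $M[3],$ $\omega$ is then
$\pm\pi_1^*\nu\wedge\lambda_{12}\wedge\lambda_{23}$ with a constant sign.
So it extends to a smooth b-density on $M[3].$ Since $\pi_{23}=\pi_{13}$ on
$D_{12}$ and $\pi_{12}=\pi_{13}$ on $D_{23},$
\begin{equation}
\omega=\pi_{13}^*(\nu\lambda)\,|dz_{12}|\ \text{ at }D_{12},\qquad
\omega=\pi_{13}^*(\nu\lambda)\,|dz_{23}|\ \text{ at }D_{23}.
\label{norm}\end{equation}
The signs are positive because $\Phi$ is a local diffeomorphism along the
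interiors of these diagonals, which are connected and contain the base
point.

\begin{proposition}\label{comp}
The product \eqref{prod} takes values in $\Psi^{-\infty}$ and extends to
continuous bilinear maps
$\Psi^m\times\Psi^{m'}\longrightarrow\Psi^{m+m'}$ satisfying
$\sigma(A\circ B)=\sigma(A)\sigma(B).$
\end{proposition}

\begin{proof}
By Lemma~\ref{diag}, $a_{12}$ is singular only at $D_{12}$ and $b_{23}$
only at $D_{23}.$ There they have the form \eqref{con}, with more
parameters, in the coordinates $(\pi_{13},z_{12})$ and $(\pi_{12},z_{23})$
respectively. Using a finite partition of unity, insert in \eqref{prod} a
cutoff $\chi$ supported in a small neighbourhood of a point $t\in M[3].$ In
each of three cases we obtain a formula which makes sense for singular
kernels and is continuous in them. By approximation, the sum of these
contributions is independent of all choices.

\emph{Suppose $t$ lies on neither diagonal.} In coordinates \eqref{bfib}
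for $\pi_{13}$ the integrand is $g\,|\frac{dx}{x}dy'dy''|,$ where $g$ is
smooth, compactly supported, and flat at every inessential hypersurface. By
Corollary~\ref{ess}, each $I_j$ contains at most one index of an essential
hypersurface, and no such index lies outside the $I_j.$ From each $I_j$
select one coordinate $s_j,$ the essential one if there is one, and denote
all the remaining $x_i$ by $r.$ Then $x'_j=s_jr^{e_j}$ for a multiindex
$e_j.$ Substituting $x'$ for $s,$ the coefficient of
$|\frac{dx'}{x'}dy'|$ in the push-forward is
\begin{equation*}
\int g\bigl((x'_jr^{-e_j})_j,\,r,\,y',\,y''\bigr)\,\frac{dr}{r}\,dy''.
\end{equation*}
A derivative in $(x',y')$ costs only a finite negative power of $r,$ while
every derivative of $g$ is $O(\prod_ir_i^N)$ for all $N.$ So the integral
is smooth up to the boundary. If $\{x'_j=0\}$ is a side face then
$\{s_j=0\}$ is also inessential, by Corollary~\ref{ess}, and all
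derivatives of the integral vanish at $x'_j=0.$ This contribution is
therefore in $\Psi^{-\infty}.$

\emph{Suppose $t$ lies on exactly one diagonal,} say $D_{12}.$ In the
coordinates $(q,u)=(\pi_{13},z_{12})$ the push-forward is the pairing in
$u$ of the distribution $a_{12}$ with the test density
$\chi b_{23}\omega.$ Both depend smoothly on $q,$ so the result is smooth.
If $H$ is a side face through $\pi_{13}(t),$ the hypersurface $G$ given
locally by $q\in H$ is inessential by Corollary~\ref{ess}. As $G$ meets
$D_{12},$ it must be $\pi_{23}(G)$ which is a side face. So $b_{23}$ is
flat at $G$ and the result is flat at $H.$ Again the contribution is in
$\Psi^{-\infty}.$ For $D_{23}$ use the coordinates $(\pi_{13},z_{23})$ and
exchange the roles of the two factors.

\emph{Suppose $t$ lies on both diagonals.} Then $\pi_{12},$ $\pi_{23}$ and
$\pi_{13}$ send $t$ to the same point of $D,$ near which we trivialize $V.$
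By Lemma~\ref{diag}(b), $(p,u,w)=(\pi_1,z_{12},z_{13})$ are coordinates
near $t.$ In them $D_{12}=\{u=0\},$ and $D_{23},$ the image of $\pi_{122},$
is $\{u=w\}.$ Write
$\chi b_{23}\omega=K(p,u,w)\,|du|\,\pi_{13}^*(\nu\lambda).$ The contribution
to $A\circ B$ is $c\lambda,$ where
\begin{equation*}
c(p,w)=\int a(p,u)K(p,u,w)\,du,
\end{equation*}
and it is supported away from the side faces. Since $K$ is compactly
supported and conormal to $\{u=w\},$ it is the kernel of a family
$\Op(\gamma)$ of order $m'$ with parameter $p.$ By \eqref{con}, $a$ is the
kernel of $\Op(\alpha)$ with its first variable set to zero. So $c$ is
obtained in the same way from $\Op(\alpha)\Op(\gamma).$ By \eqref{euc} it
has the form \eqref{con}, with a symbol of order $m+m'$ and principal part
$\alpha(p,\xi)\gamma(p,0,\xi).$ By \eqref{norm},
$K(p,0,w)=\chi(p,0,w)b(p,w),$ so this principal part is
$\chi(p,0,0)\sigma(A)\sigma(B).$ The cutoffs of this third kind sum to one
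on $D_{12}\cap D_{23},$ which gives the formula for the symbol.
\end{proof}

\begin{theorem}[Melrose]\label{main}
For any compact connected generalized product and any vector bundle $V$
over $M[1],$ the product \eqref{prod} makes the small kernels, classical or
of type $1,0,$ into an associative algebra with identity, filtered by
order. The symbol map is multiplicative, and for each $m$ the sequence
\begin{equation*}
0\longrightarrow\Psi^{m-1}\longrightarrow\Psi^m
\overset{\sigma}{\longrightarrow}S^m(E^*;\hom V)\longrightarrow0
\end{equation*}
is exact.
\end{theorem}

\begin{proof}
The null space of $\sigma$ is $\Psi^{m-1}$ by definition. Surjectivity
follows by patching kernels \eqref{con} with cutoffs supported near $D,$
and so away from the side faces. The kernel $\Id=\delta(z)|dz|$ lies in
$\Psi^0.$ By \eqref{norm}, $\Id\circ B=B=B\circ\Id$ for smooth $B,$ and then
for all $B$ by continuity. In view of Proposition~\ref{comp} only
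associativity remains, and by continuity it is enough to check it for
$A,B,C\in\Psi^{-\infty}.$

By \eqref{prod} and (ii), $\nu\,((A\circ B)\circ C)$ is obtained from the
density $\nu ABC$ on $Y_3$ by alternately pulling back and pushing forward
along
\begin{equation*}
Y_3\xleftarrow{\Phi\times1}X[3]\times_{X[1]}X[2]
\xrightarrow{\pi_{13}\times1}Y_2\xleftarrow{\ \Phi\ }X[3]
\xrightarrow{\pi_{13}}X[2].
\end{equation*}
The fibre product of the two middle arrows is
$P=\{(t,t')\in X[3]^2;\ \pi_{13}t=\pi_{12}t'\}.$ Exchanging those two steps
by (ii) gives $\nu\,((A\circ B)\circ C)=\rho_*h^\#(\nu ABC),$ where
\begin{equation*}
h(t,t')=(\pi_{12}t,\pi_{23}t,\pi_{23}t'),\qquad\rho(t,t')=\pi_{13}t'.
\end{equation*}
Lemma~\ref{one} applies to
$\Theta=(\pi_{123},\pi_{134}):X[4]\longrightarrow P.$ Moreover
$\rho\Theta=\pi_{14},$ and $h\Theta$ is the map
$e=(\pi_{12},\pi_{23},\pi_{34}).$ So for any test section $f$ with compact
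support in $X[2],$ (i) and \eqref{degree} give
\begin{equation}
\int_{X[2]}f\,\nu\,((A\circ B)\circ C)
=\int_P\rho^*f\;h^\#(\nu ABC)
=\int_{X[4]}f_{14}\;e^\#(\nu ABC),
\label{assoc}\end{equation}
provided the last integral converges absolutely. Its integrand is
$f_{14}a_{12}b_{23}c_{34}$ times $e^\#(\nu\lambda\lambda\lambda),$ and the
latter is a smooth b-density on $M[4]$ for the same reason as $\omega.$ At
an inessential hypersurface one of the three kernels is flat. Near an
essential one $f_{14}$ vanishes, by Corollary~\ref{ess}. So the integral
converges absolutely. By (iii) so does the integral over $P,$ which
justifies the use of Fubini's theorem in \eqref{assoc}.

For $A\circ(B\circ C),$ write $\nu A$ as the product of $\pi_2^*\nu$ and a
density on the fibres of $\pi_2.$ The same argument then applies with
$1\times\Phi$ and $1\times\pi_{13}$ as the first two arrows, and with
$\Theta=(\pi_{234},\pi_{124}).$ The two composite maps from $X[4]$ are again
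$e$ and $\pi_{14},$ so the right side of \eqref{assoc} is unchanged. The
two triple products therefore agree in the interior and, being smooth,
everywhere.
\end{proof}

\end{document}
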